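\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,mathrsfs,hyperref}

\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sech}{sech}
\newcommand{\Defn}[1]{\textbf{\textit{#1}}}
\newcommand{\bg}{\overline g}
\newcommand{\bS}{\overline\Sigma}
\newcommand{\bC}{\overline C{}}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Localized gluing of shear-free data]{Localized asymptotic gluing of shear-free hyperboloidal initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
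We construct boundary connected sums of shear-free hyperboloidal vacuum initial data that coincide with the given data outside arbitrarily small neighborhoods of the gluing points, and whose neck is exactly a slice of Minkowski spacetime. The mean curvature need not be constant, but remains constant if it is. No derivatives are lost, and polyhomogeneity is preserved. For data that are smooth up to the conformal boundary, the gluing can be done smoothly if and only if the Weyl tensor vanishes on the boundary components involved. This is automatic for spherical components.
\end{abstract}

\maketitle

\section{Introduction}

Following Penrose \cite{Penrose}, an isolated gravitating system is modeled by a spacetime with a conformal boundary at null infinity. A spacelike slice reaching that boundary carries a \emph{hyperboloidal} solution of the constraint equations. Friedrich \cite{Friedrich} proved that hyperboloidal data with smooth conformal fields evolve to a spacetime with a smooth piece of null infinity. Andersson and Chru\'sciel \cite{AC-PRL,AC} found the obstructions to such smoothness. The first of them is the shear of the boundary.

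Isenberg, Lee, and Stavrov Allen \cite{ILS} glued constant-mean-curvature (CMC) hyperboloidal data at two points of the conformal boundary. Allen, Isenberg, Lee, and Stavrov Allen \cite{AILS} then showed how to do so while keeping the data shear-free. Both papers use the conformal method. It alters the data globally, and in general it produces logarithmic terms at the boundary \cite{AC-PRL}. Chru\'sciel and Delay \cite{CD} gave a localized gluing for asymptotically CMC data in all dimensions. Their construction loses derivatives, and their conclusions include neither the shear-free condition nor smoothness at the boundary.

Here we give a gluing that is localized, shear-free, and as regular as the given data, without assuming that the mean curvature is constant. We also determine exactly when it can be done smoothly. As in \cite{AILS}, we work in three space dimensions.

\subsection{Shear-free hyperboloidal data}
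Let $M$ be the interior of a compact, possibly disconnected, $3$-manifold $\overline M$ with smooth defining function $\rho$. Given a metric $g$ and a symmetric tensor $K$ on $M$, put
\[
\tau=\tr_gK,\qquad \Sigma=K-\tfrac13\tau g,\qquad \bg=\rho^2g,\qquad \bS=\rho\Sigma .
\]
We often describe $(g,K)$ by the triple $(\bg,\bS,\tau)$, and we write $\tf$ for the trace-free part of a tensor. Define
\[
\sH=\R[g]+\tfrac23\tau^2-|\Sigma|_g^2,\qquad
\sM=\Div_g\Sigma-\tfrac23d\tau,\qquad
E=\Ric[g]+\tau K-K^2 .
\]
The spaces $\mathscr C^{k,\alpha;m}$ of \cite{WAH} are recalled in \S\ref{sec:spaces}. Fix $k\ge3$ and $\alpha\in(0,1)$. We call $(g,K)$ a \Defn{shear-free hyperboloidal data set of class $\mathscr C^{k,\alpha;2}$} if
\begin{enumerate}
\item $(\bg,\bS,\tau)\in\mathscr C^{k,\alpha;2}\times\mathscr C^{k-1,\alpha;1}\times\mathscr C^{k-1,\alpha;2}$, where $\bg$ extends to a metric on $\overline M$ and $\tau<0$ on $\partial M$;
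\item the vacuum constraint equations $\sH=0$ and $\sM=0$ hold;
\item the shear-free condition $\tf\Hess_{\bg}\rho+\frac13\tau\bS=0$ holds along $\partial M$.
\end{enumerate}
For $\tau\equiv-3$ these are the data considered in \cite{AHEM,AILS}. The definition does not depend on $\rho$, since by \eqref{E} below condition (3) says that $E$ is bounded in coordinates on $\overline M$.

The data set is \Defn{polyhomogeneous}, or \Defn{smooth}, if $\bg$, $\bS$, $\tau$ are polyhomogeneous, or smooth, on $\overline M$. It is \Defn{regular} if it is smooth and $E=0$ along $\partial M$. The tensor $E$ is the electric part of the spacetime Weyl tensor. By Lemma \ref{lem:cotton}, the magnetic part of regular data vanishes along $\partial M$ as well. Thus regular data are the data to which Friedrich's theorem applies; see \cite{AC}.

The model example is the Minkowski hyperboloid of radius $\ell$, with data $(\ell^2\breve g,-\ell\breve g)$ and $\tau=-3/\ell$. Here $\breve g=y^{-2}\delta$ is the hyperbolic metric on $\mathbb H=\{X=(x,y)\in\mathbb R^2\times(0,\infty)\}$, and $\delta$ is the Euclidean metric.

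\subsection{Statement of the main results}
Let $B_r=\{X\in\overline{\mathbb H}:|X|<r\}$. Suppose boundary charts centered at distinct points $p_1,p_2\in\partial M$ are given. Remove the closed half-ball of radius $\epsilon^3$ from each. Then identify $X$ in the first chart with $\epsilon^4X/|X|^2$ in the second whenever $\epsilon^3<|X|<\epsilon$. The result is the boundary connected sum $\overline M_\epsilon$. Its \Defn{neck} is parametrized by the map $\Psi_\epsilon$ on $A_\epsilon=\{\epsilon<|X|<1/\epsilon\}$ given by $X\mapsto\epsilon^2X$ in the first chart.

\begin{thm}\label{main}
Let $(g,K)$ be a shear-free hyperboloidal data set of class $\mathscr C^{k,\alpha;2}$ on $M$, and let $p_1,p_2\in\partial M$ be distinct. There are boundary charts centered at $p_1,p_2$ such that, for all small $\epsilon>0$, the manifold $M_\epsilon$ carries a shear-free hyperboloidal data set $(g_\epsilon,K_\epsilon)$ of class $\mathscr C^{k,\alpha;2}$ with the following properties.
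\begin{description}
\item[Exterior region] Outside the two half-balls $B_{4\epsilon}$ we have $(g_\epsilon,K_\epsilon)=(g,K)$.
\item[Neck] On $A_\epsilon$, the pair $\Psi_\epsilon^*(g_\epsilon,K_\epsilon)$ is the data of a fixed spacelike hypersurface of Minkowski spacetime. This hypersurface is a hyperboloid if $\tau(p_1)=\tau(p_2)$.
\item[Transition regions] In the chart at $p_i$, the pullback of $(g_\epsilon,K_\epsilon)$ by $X\mapsto\epsilon X$ differs on $\{1\le|X|\le4\}$ from the hyperboloid with mean curvature $\tau(p_i)$ by $O(\epsilon)$, in the norm of (1).
\item[Mean curvature] If $\tau$ is constant, then $\tau_\epsilon=\tau$.
\item[Regularity] If $(g,K)$ is polyhomogeneous, then so is $(g_\epsilon,K_\epsilon)$. If $(g,K)$ is regular, then so is $(g_\epsilon,K_\epsilon)$, and the $O(\epsilon)$ estimate holds in every $C^l$ norm up to the boundary.
\end{description}
\end{thm}

For $\tau\equiv-3$ the hypotheses are those of \cite[Theorem 1.1]{AILS}, whose gluing parameter is our $\epsilon^2$. That theorem gives convergence to $(g,K)$ on each fixed exterior region and to the hyperboloid on each fixed part of the neck. In Theorem \ref{main} both limits are attained exactly once $\epsilon$ is small.

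The next result shows that the condition on $E$ in the smooth case is necessary.

\begin{thm}\label{sharp}
Let $(g,K)$ be a smooth shear-free hyperboloidal data set. For small $\epsilon$, there is a smooth shear-free data set on $M_\epsilon$ with the exterior and neck properties of Theorem \ref{main} if and only if $E$ vanishes on the components of $\partial M$ containing $p_1$ and $p_2$. The tensor $E$ vanishes on every spherical component of $\partial M$. There are smooth shear-free CMC data on $T^2\times\mathbb R$ for which $E$ vanishes nowhere on the boundary.
\end{thm}

The assertion about spheres is a version of a classical observation of Penrose \cite{Penrose}; see also \cite{AC-PRL,AC}.

\subsection{Overview of the construction}
As in \cite{CD}, we first make the data exactly hyperbolic near each gluing point, and then identify by an isometry. The work therefore lies in the following local statement.

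\begin{thm}\label{local}
Let $(g,K)$ be shear-free hyperboloidal data of class $\mathscr C^{k,\alpha;2}$ near $p\in\partial M$, with $\tau(p)=-3$. There is a boundary chart centered at $p$ such that, for all small $\epsilon$, there are shear-free hyperboloidal data of the same class equal to $(g,K)$ outside $B_{4\epsilon}$ and to $(\breve g,-\breve g)$ on $B_\epsilon$. The assertions of Theorem \ref{main} on the transition region, the mean curvature, and regularity hold for these data.
\end{thm}

After rescaling, we splice the given data with the hyperboloid and solve the constraints to finite order at $y=0$. For regular data one scalar obstruction remains. If $\tau$ is free to vary, we absorb it into $\tau$. In the CMC case we remove it by solving a separate gluing problem on the boundary.

We then correct the spliced data using a right inverse of the linearized constraints at the hyperboloid. Conformal covariance reduces these to a Euclidean divergence and double divergence, which we invert by kernels supported in cones. Such kernels go back to Reshetnyak \cite{Resh} and were developed for constraint equations in \cite{OT,MT,MOT,IMOT}. Operators of this kind are used in \cite{CCN,Martinian} for hyperbolic gluing across compact annuli.

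Our gluing region reaches the conformal boundary, and we use two further devices. First, we carry the source across $y=0$, which disposes of the cokernel. Second, we subtract an explicit solution of the homogeneous equation. This removes a logarithmic divergence when the regularity is finite, and it removes the boundary value when the data are smooth.

Section \ref{sec:spaces} fixes the function spaces, and \S\ref{sec:E} contains the identities that govern the behavior at the boundary. We construct the spliced data in \S\ref{sec:splice}, correct them in \S\ref{sec:solve}, and complete the proofs in \S\ref{sec:proof}. The right inverse is constructed in the appendix.

\section{Function spaces}\label{sec:spaces}

We work on bounded subsets of $\overline{\mathbb H}$ and write $\partial_3=\partial_y$. Indices $a,b$ run over $1,2$, and $i,j$ over $1,2,3$. All norms and symbols $O(y^s)$ refer to Cartesian components.

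The intrinsic H\"older space $C^{l,\alpha}$ is normed by the supremum, over $(x_*,y_*)\in\mathbb H$, of the H\"older norm of $u(x_*+y_*x,y_*y)$ on a fixed small ball about $(0,1)$. The ordinary H\"older space on $\overline{\mathbb H}$ is denoted by $\bC^{l,\alpha}$. For $m\le l$, a function $u$ belongs to $\mathscr C^{l,\alpha;m}$ if $\partial^\beta u\in C^{l-|\beta|,\alpha}$ for $|\beta|\le m$. On $\overline M$ these spaces are defined using boundary charts. The following facts come from the product rule and Taylor's theorem; see \cite[\S2]{WAH}.

\begin{prop}\label{prop:spaces}
Let $1\le m\le l$. Then $\mathscr C^{l,\alpha;m}$ is a Banach algebra contained in $\bC^{m-1,1}$, and multiplication by $y$ maps $\mathscr C^{l,\alpha;m-1}$ into it. Its subspace of functions with $\partial_y^ju|_{y=0}=0$ for $j<m$ is $y^mC^{l,\alpha}$, with equivalent norms.
\end{prop}

Let $\mathcal A^s$ consist of the smooth functions on $\mathbb H$ with $(y\partial_y)^j\partial_x^\beta u=O(y^s)$ for all $j,\beta$. We write $u\in\mathcal E^s$ if, for each $s'<s$, the function $u$ agrees modulo $\mathcal A^{s'}$ with a finite sum of terms $c(x)y^\mu(\log y)^j$, where $c$ is smooth and $\mu\in\mathbb C$. A function is \Defn{polyhomogeneous} if it lies in every $\mathcal E^s$. Bounded polyhomogeneous functions lie in $\mathcal A^0$, and $\mathcal A^0\cap\mathcal E^s$ is an algebra. If $u$ is known to lie in some $\mathcal A^{s_0}$, then by interpolation it suffices to estimate the remainders of its expansion pointwise.

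Fix a smooth function $\zeta(y)$ equal to $1$ near $0$ and to $0$ for $y\ge\frac14$. Fix also a smooth $\varphi_0$ of integral one, supported in the unit disk. For functions $b$ on $\mathbb R^2$ set
\[
\Ext b\,(x,y)=\zeta(y)\int b(x-yz)\varphi_0(z)\,dz .
\]
Such averages of bounded functions lie in every $C^{l,\alpha}$. Differentiating under the integral therefore shows that $\Ext\colon C^{m-1,1}(\mathbb R^2)\to\mathscr C^{l,\alpha;m}$ is bounded for all $l\ge m\geq1$. It also preserves smoothness up to the boundary.

\section{The shear-free condition and the tensor $E$}\label{sec:E}

In this section the constraints are not assumed. Take $\rho=y$, and let $n$ be the $\bg$-gradient of $y$. The conformal transformation laws give
\begin{align}
\sH&=\sH_0+y^2\big(\R[\bg]-|\bS|^2_{\bg}\big),\qquad
\sH_0=4y\Delta_{\bg}y-6|dy|^2_{\bg}+\tfrac23\tau^2,\label{H}\\
\sM&=y\Div_{\bg}\bS-2\bS(n)-\tfrac23d\tau,\label{M}\\
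E&=\frac{\tau}{3y}(\bS-\Theta_0)+\tf\big(\Ric[\bg]-\bS^2\big)+\frac{\sH}{3y^2}\,\bg .\label{E}
\end{align}
Here $\Theta_0$, together with a second tensor that we need, is defined by
\[
\Theta_0=-\frac3\tau\tf\Hess_{\bg}y,\qquad
\Theta_1=\Theta_0-\frac{3y}\tau\tf\big(\Ric[\bg]-\Theta_0^2\big).
\]
The shear-free condition reads $\bS=\Theta_0$ at $y=0$. For smooth triples, \eqref{E} shows that
\begin{equation}\label{regular}
E=O(y)\quad\Longleftrightarrow\quad \sH=O(y^3)\ \text{ and }\ \bS-\Theta_1=O(y^2).
\end{equation}

\begin{lemma}\label{lem:normal}
Let a triple have the regularity in (1). If $\sH=O(y^2)$ and $\bS=\Theta_0$ at $y=0$, then $\bS(n)=-\frac13d\tau$ at $y=0$.
\end{lemma}

\begin{proof}
Let $q=|dy|_{\bg}^2-\tau^2/9$, so that $\sH_0=4y\Delta_{\bg}y-6q$. At $y=0$ the hypothesis gives $q=0$ and $dq=\frac23(\Delta_{\bg}y)\,dy$. Hence
\[
(\Hess_{\bg}y)(n)=\tfrac12d|dy|^2_{\bg}=\tfrac13(\Delta_{\bg}y)\,dy+\tfrac19\tau\,d\tau
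\]
there, and so $\Theta_0(n)=-\frac13d\tau$.
\end{proof}

For a symmetric tensor $T$ and a $1$-form $\omega$, write
\[
(d^\nabla T)_{ijl}=\nabla_iT_{jl}-\nabla_jT_{il},\qquad
(\omega\wedge T)_{ijl}=\omega_iT_{jl}-\omega_jT_{il},
\]
where $\nabla$ is the connection of $g$. Let $C=d^\nabla K$. Its trace $g^{il}C_{ijl}$ is $\sM_j$. In vacuum its Hodge dual is the magnetic part of the Weyl tensor, whose components are of size $y|C|_{\bg}$. The contracted Bianchi identity gives
\begin{equation}\label{bianchi}
\big(\Div_gE-\tfrac12d\sH\big)_j=\tfrac13\tau\sM_j-\Sigma_j^i\sM_i-\Sigma^{il}C_{ijl}.
\end{equation}
We also use the conformal transformation laws
\begin{align}
\Div_gT&=y^2\Div_{\bg}T-yT(n)+y(\tr_{\bg}T)\,dy,\label{div}\\
d^\nabla T&=d^{\overline\nabla}T+y^{-1}\big(dy\wedge T+T(n)\wedge\bg\big).\label{curl}
\end{align}

\begin{lemma}\label{lem:cotton}
Suppose $(\bg,\bS,\tau)$ is smooth and $E$ is bounded. Then $yC$ is smooth up to $y=0$, where
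\begin{equation}\label{yC}
\tfrac13\tau\,yC=dy\wedge E'+E'(n)\wedge\bg,\qquad E'=E-\tfrac14(\tr_{\bg}E)\bg .
\end{equation}
If moreover $E=O(y)$, then
\begin{equation}\label{single}
\sM=-\frac{3}{2\tau y}\,\sH\,dy+O(y^3).
\end{equation}
\end{lemma}

\begin{proof}
The Schouten tensor of $g$ is
\[
E'+Q-\tfrac1{18}\tau^2g-\tfrac13\tau\Sigma,\qquad\text{where }Q=\bS^2-\tfrac14|\bS|_{\bg}^2\,\bg .
\]
Applying $d^\nabla$ gives the Cotton tensor of $g$. This equals the Cotton tensor of $\bg$ and is therefore smooth. Since $C=d^\nabla\Sigma+\frac13d\tau\wedge g$, it follows that
\[
d^\nabla(E'+Q)-\tfrac13d\tau\wedge\Sigma-\tfrac13\tau C
\]
is smooth. By \eqref{E}, the tensor $E'$ is smooth and Lemma \ref{lem:normal} applies. Multiplying by $y$ and using \eqref{curl}, we obtain \eqref{yC} with the additional term
\[
dy\wedge Q+Q(n)\wedge\bg+\bS(n)\wedge\bS
\]
on the right. Choose an orthonormal frame in which $\bS$ has eigenvalues $\lambda_i$. Up to antisymmetry, the only components of this term are those with indices $(i,j,j)$, $i\ne j$. They equal
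\[
n_i\big(\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2-\tfrac12|\bS|^2\big),
\]
which is zero because $\lambda_1+\lambda_2+\lambda_3=0$. This proves \eqref{yC}.

Now let $E=O(y)$. Then $C=O(1)$ and $\sM=O(y^2)$, so the right side of \eqref{bianchi} is $\frac13\tau\sM+O(y^3)$. Since $\sH=y^2\tr_{\bg}E=O(y^3)$, formula \eqref{div} shows that the left side is $(1-\frac32)y^{-1}\sH\,dy+O(y^3)$.
\end{proof}

Thus, once $E=O(y)$, a single function on the boundary obstructs both constraints at the next order. In the CMC case this function is the one in \cite[equation (10)]{AC-PRL}. We derive it in the form we need.

\begin{lemma}\label{lem:cmc}
Let $\tau=-3$ and $\bg=dy^2+h$, where $h=\delta+2ys+y^2h_2+O(y^3)$ is a smooth family of metrics in $x$. Suppose $\bS=\Theta_0+O(y)$. Then $\sH=O(y^3)$ if and only if $\tr s=0$ and $h_2=N+\frac32|s|^2\delta$ with $\tr N=0$. If in addition $\bS=\Theta_1+O(y^2)$, then
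\[
\sH=2y^3\big(\partial_a\partial_bs_{ab}-s\cdot N\big)+O(y^4).
\]
\end{lemma}

\begin{proof}
Let $L=\frac12h^{-1}\partial_yh=s+yL_1+O(y^2)$, so that $L_1=h_2-2s^2$. Let $H=\tr L$. Then
\[
\sH=4yH+y^2\big(\R[h]-2\partial_yH-H^2-\tr L^2-|\bS|^2\big).
\]
The coefficient of $y$ vanishes exactly when $\tr s=0$. In that case $\bS=s$ at $y=0$, and $s^2=\frac12|s|^2\delta$. The coefficient of $y^2$ is then $2\tr L_1-2|s|^2=2\tr h_2-6|s|^2$. This proves the first claim.

At order $y^3$ the terms involving $H$ cancel. At $y=0$ we have $\partial_y\R[h]=2\partial_a\partial_bs_{ab}$ and $\partial_y\tr L^2=2s\cdot N$. The tangential part of $\Ric[\bg]$ is $-L_1$ there, so
\[
\partial_y|\Theta_1|^2=2s\cdot(L_1-L_1-s^2)=0 .\qedhere
\]
\end{proof}

\section{The spliced data}\label{sec:splice}

We begin the proof of Theorem \ref{local}, distinguishing three cases:
\begin{itemize}
\item[(F)] the data are merely of class $\mathscr C^{k,\alpha;2}$;
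\item[(P)] the data are also polyhomogeneous;
\item[(R)] the data are regular near $p$.
\end{itemize}

\subsection{Coordinates and rescaling}
We use the coordinate $y$ as defining function. By \eqref{H}, $|dy|_{\bg}=|\tau|/3$ at $y=0$. We may therefore choose the chart so that $\bg=\delta$ at $p$.

In case (P) the boundary value of $\bg$ is smooth. We take isothermal coordinates on $\partial M$ and extend them so that $\bg$ is a multiple of $\delta$ at every point of $y=0$. In case (R) with $\tau\equiv-3$, we take isothermal coordinates on $\partial M$ and the geodesic defining function of the flat boundary metric \cite[Lemma 5.2]{GL}. Then $\bg$ has the form in Lemma \ref{lem:cmc}.

Pulling back by $X\mapsto\epsilon X$ replaces the triple by $(\bg(\epsilon X),\epsilon\bS(\epsilon X),\tau(\epsilon X))$. From now on $(\bg,\bS,\tau)$ denotes this rescaled triple on $B_5$. The $C^{l,\alpha}$ norms are dilation invariant, and each derivative contributes a factor $\epsilon$. Together with the mean value theorem, this gives
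\begin{equation}\label{small}
(\bg-\delta,\ \bS,\ \tau+3)=O(\epsilon).
\end{equation}
This holds in the norm of (1), and in case (R) it holds in every $\bC^{l,\alpha}$.

\subsection{The boundary equation}
Let $\chi$ be a smooth radial function that vanishes for $|X|\le\frac52$ and equals $1$ for $|X|\ge3$. We use the same symbol for its restriction to $y=0$.

Consider case (R) with $\tau\equiv-3$. Lemma \ref{lem:cmc} provides trace-free tensors $s,N$ on $\{|x|<5\}$ with $\partial_a\partial_bs_{ab}=s\cdot N$. By scaling, $s=O(\epsilon)$, while $s-s(0)$ and $N$ are $O(\epsilon^2)$ in every $C^l$.

\begin{lemma}\label{lem:boundary}
For small $\epsilon$ there are smooth trace-free symmetric tensors $\hat s,\hat N$ with $\partial_a\partial_b\hat s_{ab}=\hat s\cdot\hat N$. They vanish for $|x|\le2$, equal $s,N$ for $|x|\ge3$, and are $O(\epsilon)$ in every $C^l$.
\end{lemma}

\begin{proof}
For a function $\phi$, let $\mathcal J\phi$ be the trace-free symmetric tensor with
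\[
(\mathcal J\phi)_{11}=-2\partial_1\partial_2\phi,\qquad(\mathcal J\phi)_{12}=(\partial_1^2-\partial_2^2)\phi .
\]
Its double divergence is zero. Choose a quadratic polynomial $\phi_0=O(\epsilon)$ with $\mathcal J\phi_0=s(0)$. Fix a disk $D$ with closure in $\{2<|x|<\frac52\}$. Fix a smooth $\phi_1$ supported in that annulus and equal to $x^1x^2$ on $D$. Set
\[
s_*=\mathcal J(\chi\phi_0+\epsilon\phi_1)+\chi\,(s-s(0)),\qquad
F=\partial_a\partial_b(s_*)_{ab}-\chi s_*\cdot N .
\]
Then $F=O(\epsilon^2)$, and $F$ is supported in $\{2\le|x|\le3\}$.

Let $S_0$ be the operator that Lemma \ref{lem:transport} provides for this annulus and the disk $D$. It gains two derivatives, preserves support in the annulus, and inverts the double divergence outside $D$. Solve $f=-F+\chi N\cdot S_0f$ by a Neumann series in $C^{0,\alpha}$. Because $S_0$ gains derivatives, $f$ is smooth and is $O(\epsilon^2)$ in every $C^l$.

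Put $\hat s=s_*+S_0f$. Then
\[
r:=\partial_a\partial_b\hat s_{ab}-\chi\hat s\cdot N=\partial_a\partial_b(S_0f)_{ab}-f
\]
is $O(\epsilon^2)$ and has compact support in $D$. On $D$ we have $\hat s=\epsilon\mathcal J(x^1x^2)+O(\epsilon^2)$, so $|\hat s|\ge\epsilon$ there. We may thus take $\hat N=\chi N+r\hat s/|\hat s|^2$.
\end{proof}

\subsection{The approximate solution}
Let $\Omega=\{1\le|X|\le4\}$.

\begin{prop}\label{prop:splice}
For small $\epsilon$ there is a triple $(\hat g,\hat\Sigma,\hat\tau)$ on $B_5$, with $\tr_{\hat g}\hat\Sigma=0$, that has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It equals $(\delta,0,-3)$ for $|X|\le1$ and $(\bg,\bS,\tau)$ for $|X|\ge4$. It satisfies \eqref{small} and the shear-free condition. If $\tau\equiv-3$, then $\hat\tau\equiv-3$.
\item The pair $(y^{-4}\sH,y^{-3}\sM)$ is $O(\epsilon)$ in $y^{-2}C^{k-2,\alpha}$.
\item In case (P) the triple is polyhomogeneous, and $\hat g=9\hat\tau^{-2}\delta$ at $y=0$.
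\item In case (R) we have $E=O(y)$, and $(y^{-4}\sH,y^{-3}\sM)$ is $O(\epsilon)$ in every $\bC^{l,\alpha}$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $\gamma=\delta+\chi(\bg-\delta)$ and $\hat\tau=-3+\chi(\tau+3)$. In case (R) with $\tau\equiv-3$, add to $\gamma$ the tensor
\begin{equation}\label{jets}
\zeta(y)\Big(2y(\hat s-\chi s)+y^2\big(\hat N+\tfrac32|\hat s|^2\delta_{ab}dx^adx^b-\chi h_2\big)\Big),
\end{equation}
where $\chi$ is evaluated at $(x,0)$. Then $\gamma$ has the form in Lemma \ref{lem:cmc}, with $\hat s,\hat N$ in place of $s,N$.

\emph{The metric.}
For the moment evaluate $\sH$ on the triple $(\gamma,\Theta_0,\hat\tau)$. We replace $\gamma$ by $(1+y^j\Ext b_j)\gamma$ successively for $j=0,1$, and in case (R) also for $j=2$. For $j=0$ take $b_0=9\hat\tau^{-2}|dy|_\gamma^2-1$ at $y=0$. This makes $\sH=O(y)$. For $j\ge1$, formula \eqref{H} shows that the replacement changes $\sH$ by
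\[
\big(-2j(j-1)+2j+6\big)|dy|^2_\gamma\,b_jy^j+O(y^{j+1}).
\]
The bracket equals $8$ for $j=1$ and $6$ for $j=2$. So there is a unique $b_j$ that makes $\sH=O(y^{j+1})$. Call the resulting metric $\hat g$.

By Proposition \ref{prop:spaces} we have $\sH_0\in\mathscr C^{k-1,\alpha;2}$ at each stage. Hence $b_0\in C^{1,1}$ and $b_1\in C^{0,1}$, with norms $O(\epsilon)$, and $\hat g-\delta=O(\epsilon)$ in $\mathscr C^{k,\alpha;2}$. In cases (P) and (R) the $b_j$ are smooth. Each $b_j$ vanishes outside $\{2\le|x|\le3\}$, because near those boundary points the data solve the constraints and are shear-free. Consequently $\Ext b_j$ is supported in $\Omega$.

\emph{The second fundamental form.}
Let $\Theta=\Theta_0$ in cases (F) and (P), and $\Theta=\Theta_1$ in case (R). Define
\[
\hat\Sigma=\Theta[\hat g,\hat\tau]+\chi\,\tf_{\hat g}\big(\bS-\Theta[\bg,\tau]\big).
\]
The last term is $O(y)$, and by \eqref{regular} it is $O(y^2)$ in case (R). Properties (a) and (c) follow.

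The function $\sH_0$ is $O(\epsilon)$ in $\mathscr C^{k-1,\alpha;2}$ and is $O(y^2)$. The form $\hat\Sigma(n)+\frac13d\hat\tau$ is $O(\epsilon)$ in $\mathscr C^{k-2,\alpha;1}$, and it vanishes at $y=0$ by Lemma \ref{lem:normal}. Now (b) follows from \eqref{H}, \eqref{M}, and Proposition \ref{prop:spaces}.

\emph{The last obstruction.}
In case (R), \eqref{regular} gives $E=O(y)$. By \eqref{single}, it remains to arrange that $\sH=O(y^4)$. If $\tau\equiv-3$, then Lemmas \ref{lem:cmc} and \ref{lem:boundary} show that all the $b_j$ vanish and that $\sH=O(y^4)$ already. Otherwise keep $\hat g$ and $\hat\Sigma$, and add $y^3\Ext b_3$ to $\hat\tau$, where
\[
b_3=-\tfrac34\big(\hat\tau^{-1}y^{-3}\sH\big)\big|_{y=0}.
\]
This removes the $y^3$ term of $\sH$ and does not affect (a), (b), or \eqref{regular}. The bounds in (d) follow from \eqref{small} and Taylor's theorem.
\end{proof}

\section{Analysis of the constraint equations}\label{sec:solve}

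We look for an exact solution of the form
\begin{equation}\label{ansatz}
\Big(\hat g+y^2u,\ \ \tf_{\hat g+y^2u}(\hat\Sigma+y^2v),\ \ \hat\tau\Big).
\end{equation}
Here $u$ and $v$ are symmetric, and $\tr_\delta v=0$. For $U=(u,v)$ put
\[
\mathcal F(U)=\big(\theta^2y^{-4}\sH,\ \theta y^{-3}\sM\big),
\]
evaluated on \eqref{ansatz}. In case (P) we take $\theta=9\hat\tau(x,0)^{-2}$, which is smooth and equals $1+O(\epsilon)$. In the other cases $\theta=1$.

By \eqref{H} and \eqref{M}, the linearization at the hyperboloid is
\[
\mathcal L(u,v)=\big(y^{-4}\mathscr P(y^2u),\ \partial_jv_{ij}\big),
\]
where
\begin{equation}\label{P}
\mathscr Ph=y^2(\partial_i\partial_jh_{ij}-\Delta\tr h)-4y\,\partial_ih_{i3}+2y\,\partial_3\tr h+6h_{33}.
\end{equation}
We use the following spaces, \emph{whose elements are required to vanish outside $\Omega$}:
\begin{align*}
\mathcal X&=C^{k,\alpha}\times y^{-1}C^{k-1,\alpha},&\mathcal Y&=y^{-2}C^{k-2,\alpha},\\
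\overline{\mathcal X}{}^l&=\{u\in\bC^{l+2,\alpha}:u|_{y=0}=0\}\times\bC^{l+1,\alpha},&\overline{\mathcal Y}{}^l&=\bC^{l,\alpha}.
\end{align*}
For $U\in\overline{\mathcal X}{}^l$ set
\[
u'=u/y=\int_0^1\partial_3u(x,ty)\,dt,\qquad JU=(u',\partial u',\partial^2u,v,\partial v)\in\bC^{l,\alpha}.
\]
Let $[f]_l=\max_{|\beta|=l}\|\partial^\beta f\|_{\bC^{0,\alpha}}$. A \Defn{word} is a product of the vector fields $\partial_1$, $\partial_2$, and $\Lambda=X\cdot\partial$, acting on components.

\begin{prop}\label{prop:inverse}
There is a linear operator $S$ with $\mathcal LS=\mathrm{Id}$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is bounded from $\mathcal Y$ to $\mathcal X$, and from $\overline{\mathcal Y}{}^l$ to $\overline{\mathcal X}{}^l$ for all $l\geq0$.
\item For $l\ge1$ we have $[JSf]_l\le C_*[f]_l+C_l\|f\|_{\bC^{l-1,\alpha}}$, with $C_*$ independent of $l$.
\item For each word $\mathsf V$, the commutator $[\mathsf V,S]$ is a finite sum of operators $S'\mathsf V'$. Here $\mathsf V'$ is a shorter word and $S'\colon\mathcal Y\to\mathcal X$ is bounded.
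\item If $f\in\mathcal Y\cap\mathcal A^{-2}\cap\mathcal E^s$, then $Sf\in\mathcal E^{s+2}\times\mathcal E^{s+1}$.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{app}.

\subsection{The contraction}
Define $\mathcal Q(U)=\mathcal F(U)-\mathcal F(0)-\mathcal LU$, and let $\eta=(\hat g-\delta,\hat\Sigma,\hat\tau+3)$.

\begin{lemma}\label{lem:Q}
For small $U$, the map $\mathcal Q$ is differentiable and $\|D\mathcal Q(U)\|\le C(\epsilon+\|U\|)$. This holds from $\mathcal X$ to $\mathcal Y$ in cases (F) and (P), and from $\overline{\mathcal X}{}^0$ to $\overline{\mathcal Y}{}^0$ in case (R).

In case (R) we have $\mathcal Q(U)=\Xi(X,JU)$. The function $\Xi(X,V)$ is smooth for small $V$, with bounds uniform in $\epsilon$, and $\Xi(X,0)=0$. For small $V\in\bC^{0,\alpha}$, the function $\partial_V\Xi(X,V(X))$ is $O(\epsilon+\|V\|)$ in $\bC^{0,\alpha}$.
\end{lemma}

\begin{proof}
Put $h=y^2u$. In cases (F) and (P) the quantities
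\begin{equation}\label{jet}
y^{-2}h,\quad y^{-1}\partial h,\quad\partial^2h,\quad yv,\quad y^2\partial v
\end{equation}
lie in the algebra $C^{k-2,\alpha}$. So do $\hat g$, $\hat\Sigma$, and those of their derivatives that occur in \eqref{H} and \eqref{M}. The terms $\tau^2$ and $d\tau$ do not depend on $U$. Every other term of $\sH$ changes by $y^2$ times a polynomial in $y$, these quantities, and the inverse metrics. The same holds for $\sM$ with $y$ in place of $y^2$. Hence $\mathcal F(U)-\mathcal F(0)$ is a smooth $\mathcal Y$-valued function of $(\eta,\theta,U)$. Its $U$-derivative at $(0,1,0)$ is $\mathcal L$, which gives the estimate.

In case (R) we have $h=y^3u'$. Modulo terms linear in $JU$ with smooth coefficients divisible by $y^3$ and $y^2$ respectively,
\[
\partial_ih\equiv3y^2(\partial_iy)u',\qquad\partial_i\partial_jh\equiv6y(\partial_iy)(\partial_jy)u' .
\]
Let $A=u'(n,n)$ and $B=|dy|^2\tr u'$, computed with $\hat g$. Modulo $y^4$, the terms $y^2\R[\bg]$, $4y\Delta_{\bg}y$, and $-6|dy|_{\bg}^2$ change by
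\[
6y^3(A-B),\qquad y^3(6B-12A),\qquad6y^3A .
\]
These add up to zero. The term $y^2|\bS|^2$ changes by a multiple of $y^4$.

The change in $\bS$ is $y^2v'$, where $v'$ is a smooth function of $(X,\eta,u',v)$. It contributes $y^3\Div_{\bg}v'$ to $\sM$. The remaining change in $\sM$ comes from $y\,\partial h$ and $h$, and so it too is divisible by $y^3$.

Thus $\mathcal F(U)-\mathcal F(0)$ is a smooth function of $X$, the $2$-jet of $\eta$, and $JU$. It vanishes when $JU=0$, and its linearization at $\eta=0$, $JU=0$ is $\mathcal LU$. All the claims for case (R) follow.
\end{proof}

The equation $\mathcal F(Sf)=0$ is equivalent to $f=-\mathcal F(0)-\mathcal Q(Sf)$. The right side vanishes outside $\Omega$, since the spliced data solve the constraints there. By Propositions \ref{prop:splice} and \ref{prop:inverse}(a) and Lemma \ref{lem:Q}, for small $\epsilon$ it defines a contraction of a ball of radius $C\epsilon$. This ball lies in $\mathcal Y$ in cases (F) and (P), and in $\overline{\mathcal Y}{}^0$ in case (R). The iterates
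\begin{equation}\label{iterate}
f_0=0,\qquad f_{\nu+1}=-\mathcal F(0)-\mathcal Q(Sf_\nu)
\end{equation}
therefore converge to a solution $f$. We may assume that $\|D\mathcal Q(Sf_\nu)S\|\le\frac12$.

\subsection{Smoothness}

\begin{lemma}\label{lem:smooth}
In case (R) there is $\epsilon_*>0$ such that, for $\epsilon<\epsilon_*$, the solution $f$ is smooth on $\overline{\mathbb H}$ and is $O(\epsilon)$ in every $\bC^{l,\alpha}$.
\end{lemma}

\begin{proof}
The iterates are smooth. Suppose that they are $O(\epsilon)$ in $\bC^{l-1,\alpha}$, uniformly in $\nu$, and put $V_\nu=JSf_\nu$. For $|\beta|=l$ we have
\[
\partial^\beta\big(\Xi(X,V_\nu)\big)=\partial_V\Xi(X,V_\nu)\,\partial^\beta V_\nu+\cdots .
\]
The omitted terms involve at most $l-1$ derivatives of $V_\nu$ and vanish when $V_\nu=0$. Lemma \ref{lem:Q} and Proposition \ref{prop:inverse}(b) now give
\[
[f_{\nu+1}]_l\le CC_*\epsilon\,[f_\nu]_l+C_l\epsilon,
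\]
with $C$ independent of $l$. Choose $\epsilon_*$ so that $CC_*\epsilon_*\le\frac12$. Then $[f_\nu]_l\le2C_l\epsilon$ for all $\nu$. The claim follows by induction on $l$ and passage to the limit.
\end{proof}

\subsection{Polyhomogeneity}

\begin{lemma}\label{lem:phg}
In case (P) the pair $Sf$ is polyhomogeneous.
\end{lemma}

\begin{proof}
The proof of Lemma \ref{lem:Q} expresses $\mathcal F(U)-\mathcal F(0)$ as $y^{-2}$ times a polynomial in the quantities \eqref{jet} and $(\hat g+h)^{-1}$. The coefficients are bounded and polyhomogeneous. We have $\hat g=\theta\delta+O(y)$. So the only terms that do not carry a further factor of $y$ are $\theta^{-2}\mathscr Ph$ in $\sH$ and $\theta^{-1}y^3\partial_jv_{ij}$ in $\sM$. By our choice of $\theta$, these contribute exactly $\mathcal LU$. Hence
\begin{equation}\label{gain}
\mathcal Q(U)=y^{-1}\Pi(U),
\end{equation}
where $\Pi$ is a polynomial of the same kind.

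We first show that $f\in\mathcal A^{-2}$. The vector fields $\partial_1,\partial_2,\Lambda$ commute with the operators $y\partial_i$, and they preserve the span of each power of $y$. Apply a word $\mathsf V$ to \eqref{iterate}. By Proposition \ref{prop:inverse}(c) and the product rule,
\[
\mathsf Vf_{\nu+1}=-D\mathcal Q(Sf_\nu)S\,\mathsf Vf_\nu+r_\nu,
\]
where $\|r_\nu\|_{\mathcal Y}$ is bounded in terms of the $\mathcal Y$-norms of $\mathsf V'f_\nu$ for shorter words $\mathsf V'$. By induction on the length, $\mathsf Vf_\nu$ is bounded in $\mathcal Y$ uniformly in $\nu$. Since $y\partial_y=\Lambda-x^a\partial_a$, it follows that $f\in\mathcal A^{-2}$ and $Sf\in\mathcal A^0\times\mathcal A^{-1}$.

In particular $f\in\mathcal E^{-2}$. Suppose $f\in\mathcal E^s$. By Proposition \ref{prop:inverse}(d), the quantities \eqref{jet} lie in $\mathcal A^0\cap\mathcal E^{s+2}$. So does $(\hat g+h)^{-1}$, by the geometric series. Now \eqref{gain} gives $f=-\mathcal F(0)-y^{-1}\Pi(Sf)\in\mathcal E^{s+1}$. Thus $f$, and with it $Sf$, is polyhomogeneous.
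\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $(u,v)=Sf$. The triple \eqref{ansatz} solves the constraints and agrees with the spliced triple outside $\Omega$. By Proposition \ref{prop:spaces} it has the regularity in (1) and satisfies \eqref{small}. The correction changes neither the $1$-jet of $\hat g$ nor the value of $\hat\Sigma$ at $y=0$, so the shear-free condition persists. The mean curvature is $\hat\tau$.

Lemma \ref{lem:phg} covers case (P). In case (R), Lemma \ref{lem:smooth} gives smoothness and the estimates. The metric changes by $O(y^3)$ and $\hat\Sigma$ changes by $O(y^2)$, so $E=O(y)$ by \eqref{regular}. Undoing the rescaling completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell_i=-3/\tau(p_i)$. Apply Theorem \ref{local} at $p_i$ to $(\ell_i^{-2}g,\ell_i^{-1}K)$, and restore the factors of $\ell_i$. The data become $(\ell_i^2\breve g,-\ell_i\breve g)$ on the half-ball $B_\epsilon$ about $p_i$. The identification defining $M_\epsilon$ is an isometry of $\breve g$. If $\ell_1=\ell_2$, the data therefore descend to $M_\epsilon$ and have all the stated properties.

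If $\ell_1\ne\ell_2$, write the interior of the Minkowski light cone as $-dT^2+T^2\breve g$. Choose a smooth $\psi$ with $|\psi'|<1$ that equals $\log\ell_1$ near $+\infty$ and $\log\ell_2$ near $-\infty$. Consider the graph $T=\exp\psi(\log|X|)$. It is spacelike, because $|d\log T|_{\breve g}=|\psi'|\,y/|X|<1$. Its data are
\[
g=T^2\breve g-dT^2,\qquad
K=-\frac{T\breve g+\Hess_{\breve g}T-2T^{-1}dT^2}{(1-|d\log T|^2_{\breve g})^{1/2}} .
\]
The tensors $y^2g$ and $y(K+T^{-1}g)$ are smooth up to $y=0$, and $E=0$ by the Gauss equation. So these data are regular, with $\tau=-3/T$ at $y=0$. For small $\epsilon$ they agree with the two hyperboloids near the two ends of $A_\epsilon$, and we use them on the neck.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The construction is local, so it yields smooth data whenever $E$ vanishes on $\partial M$ near $p_1$ and $p_2$.

For the converse, consider any smooth shear-free data set. Then $E$ is smooth and trace-free. Below, $\mathfrak l(E)$ stands for various linear algebraic expressions in $E|_{y=0}$ with smooth coefficients. By \eqref{bianchi} and \eqref{div},
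\[
y^2\Div_{\bg}E-yE(n)=-y^2\,\bS^{il}(yC)_{i\,\cdot\,l},
\]
where indices are raised with $\bg$. Thus $E(n)=y\omega$ for a smooth $1$-form $\omega$. By \eqref{yC}, $\Div_{\bg}E-\omega=\mathfrak l(E)$ at $y=0$. In particular $E_0=E|_{y=0}$ is a trace-free tensor tangent to $\partial M$.

At $y=0$, the normal contribution to $\Div_{\bg}E$ is
\[
|n|^{-2}(\overline\nabla_nE)(n)=\omega+\mathfrak l(E).
\]
On tangent vectors, the tangential contribution is $\Div_{\partial M}E_0+\mathfrak l(E)$. The form $\omega$ cancels, leaving
\[
\Div_{\partial M}E_0=\mathfrak l(E_0).
\]
In isothermal coordinates write $E_0=\operatorname{Re}(e\,dz^2)$. The equation becomes $\partial_{\bar z}e=c_1e+c_2\bar e$ with smooth coefficients. By the similarity principle \cite[Chapter III]{Vekua}, $e$ is locally the product of a holomorphic function and a nowhere vanishing continuous function. Hence, on each component of $\partial M$, either $E_0\equiv0$, or the zeros of $E_0$ are isolated and have positive index. On a sphere the indices of a quadratic differential add up to $-4$, so $E_0\equiv0$ there.

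Apply this dichotomy to smooth glued data. Since $E=0$ on the neck, $E$ vanishes on the whole component of $\partial M_\epsilon$ that meets the neck. By the exterior property, the original tensor $E$ vanishes on open subsets of the components containing $p_1$ and $p_2$. It therefore vanishes on those components.

For the example, take $\tau=-3$ and
\[
g=dt^2+e^{2\phi(t)}|dx|^2,\qquad\Sigma=a(t)e^{2\phi(t)}\big((dx^1)^2-(dx^2)^2\big)
\]
on $T^2\times\mathbb R$. The constraints reduce to $a^2=3(1-\phi'^2)-2\phi''$. They are solved by
\[
\phi'=\tanh\tfrac32\psi,\qquad a=\sqrt{3\sech t}\,\sech\tfrac32\psi,\qquad\psi=t-\arctan(\sinh t).
\]
Near either end put $y=e^{-|t|}$. Then $ye^\phi$ and $y^{-2}a$ are smooth and positive up to $y=0$, and $ye^\phi$ is constant modulo $y^3$. Hence the data are smooth and shear-free. By \eqref{E}, $E=-y^{-1}\bS+O(y)$, which vanishes nowhere at $y=0$.
\end{proof}

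\appendix

\section{A right inverse with prescribed support}\label{app}

\subsection{Euclidean operators}
Let $P$ be one of the following operators on trace-free symmetric tensors on $\mathbb R^d$:
\[
Pw=\partial_i\partial_jw_{ij}\quad(d=2,3;\ m=2),\qquad
(Pv)_i=\partial_jv_{ij}\quad(d=3;\ m=1).
\]
Here $m$ is the order. The first lemma is a special case of the constructions in \cite{Resh,IMOT}. We include the proof for completeness.

\begin{lemma}\label{lem:cone}
For every open cone there is a fundamental solution of $P$ that is supported in the closure of the cone, smooth away from $0$, and homogeneous of degree $m-d$.
\end{lemma}

\begin{proof}
We claim that the third derivatives of any $\phi$ are constant linear combinations of the derivatives of order $3-m$ of $P^*\phi$. If $m=2$ and $T=\tf\Hess\phi$, then
\[
\partial_i\partial_j\partial_l\phi=\partial_lT_{ij}+(d-1)^{-1}\delta_{ij}\partial_rT_{lr}.
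\]
If $m=1$, write $W_{ij}=\partial_i\phi_j+\partial_j\phi_i=T_{ij}+\psi\delta_{ij}$ with $T$ trace-free. Then $2\partial_i\partial_j\phi_l=\partial_iW_{jl}+\partial_jW_{il}-\partial_lW_{ij}$. The linearized Ricci tensor of $W$ vanishes. This expresses $\Hess\psi+(\Delta\psi)\delta$, and hence $\Hess\psi$, through second derivatives of $T$. The claim follows.

Let $\kappa$ be a smooth function of integral one on the unit sphere, supported in the cone. Averaging Taylor's formula along rays gives, for $\phi\in C^\infty_c$,
\[
\phi(0)=-\frac12\int\kappa(Z/|Z|)\,\frac{Z^iZ^jZ^l}{|Z|^d}\,\partial_i\partial_j\partial_l\phi(Z)\,dZ .
\]
Substitute the claim and integrate by parts $3-m$ times.
\end{proof}

Call a compactly supported kernel \Defn{admissible} if it is smooth away from $0$ and, near $0$, is the sum of a smooth function and a function homogeneous of degree $m-d$. By the Schauder estimates, convolution with such a kernel maps $C^{l,\alpha}(\mathbb R^d)$ to $C^{l+m,\alpha}(\mathbb R^d)$.

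\begin{lemma}\label{lem:transport}
Let $\Omega\subset\mathbb R^d$ be a closed spherical shell and $D$ an open ball in its interior. Each $Y\in\Omega$ has a neighborhood $O$ and an admissible kernel $G$ such that, for $f$ supported in $O\cap\Omega$,
\[
\operatorname{supp}(G*f)\subset\Omega,\qquad\operatorname{supp}\big(P(G*f)-f\big)\subset D .
\]
With a finite partition of unity, $S_0f=\sum_iG_i*(\zeta_if)$ therefore has the same two properties for all $f$ supported in $\Omega$, and it gains $m$ derivatives.
\end{lemma}

\begin{proof}
Let $e\neq0$ be a vector and let $r>0$ be small. Apply Lemma \ref{lem:cone} to a narrow cone about $e$, and cut off radially near $|Z|=|e|$. This gives an admissible kernel $G_e$ with $PG_e=\delta_0-R_e$. Here $R_e$ is smooth and supported in the ball of radius $r$ about $e$, and $G_e$ is supported in the convex hull of that ball and $0$.

Join $Y$ to the center of $D$ by a polygon with edges $e_1,\dots,e_q$. Choose it to lie in the interior of $\Omega$, except that it leaves $\partial\Omega$ transversally if $Y\in\partial\Omega$. Put
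\[
G=\sum_{j=1}^qG_{e_j}*R_{e_{j-1}}*\dots*R_{e_1}.
\]
The sum telescopes under $P$, so $PG=\delta_0-R_{e_q}*\dots*R_{e_1}$. Both support conditions hold if $r$ and $O$ are small.
\end{proof}

\subsection{Passing through the boundary}
Now let $d=3$, let $\Omega=\{1\le|X|\le4\}\subset\mathbb R^3$, and choose $D\subset\{y<0\}$. We cover $\Omega\cap\overline{\mathbb H}$ by sets $O$ of two kinds.

For $Y\in\mathbb H$ we use Lemma \ref{lem:transport}, with $\overline O\subset\mathbb H$. For $Y$ in the plane $y=0$ we use a single kernel $G=G_e$, where $e$ is short and points downward and into $\Omega$. We take $O$ so small that $O+\operatorname{supp}R_e\subset\{y<0\}$. This kernel is supported in a cone $\{Z_3\le-c|Z|\}$ with $c>0$. So the value of $G*F$ at $(x,y)$ involves $F$ only at heights at least $y$.

Define $S_0f=\sum G_i*(\zeta_if)$ on $\mathbb H$. For $f$ supported in $\Omega$, the tensor $S_0f$ is supported in $\Omega$, and $PS_0f=f$ throughout $\mathbb H$.

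\begin{lemma}\label{lem:S0}
The operator $S_0$ is bounded from $\bC^{l,\alpha}$ to $\bC^{l+m,\alpha}$, and $\partial^{m-1}S_0$ is bounded from $y^{-2}C^{l,\alpha}$ to $y^{-1}C^{l+1,\alpha}$. Moreover, $S_0$ maps $\mathcal A^{-2}\cap\mathcal E^s$ to $\mathcal E^{s+m}$.
\end{lemma}

\begin{proof}
The pieces of the first kind involve $f$ only on a compact subset of $\mathbb H$, so the Schauder estimates suffice for them. Let $G$ be of the second kind and let $F=\zeta_if$. On $\mathbb H$ we have $\partial^\beta(G*F)=G*\partial^\beta F$. Extending $\partial^\beta F$ evenly across $y=0$ proves the first claim.

For the second claim let $G'=\partial^{m-1}G$, so that $|\partial^jG'(Z)|\le C|Z|^{-2-j}$. Let $F$ have norm one in $y^{-2}C^{l,\alpha}$, and fix $X_*=(x_*,y_*)$. Write $F=F_1+F_2$, using a cutoff at scale $y_*$, so that $F_1$ is supported within distance $y_*/2$ of $X_*$ and $F_2$ vanishes within distance $y_*/4$. The Schauder estimate, dilated by $y_*$, gives the required bound for $G'*F_1$ near $X_*$. Within distance $y_*/8$ of $X_*$ we have
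\[
|\partial^j(G'*F_2)|\le C\int_{|Z|\ge y_*/8}|Z|^{-2-j}(y_*+c|Z|)^{-2}\,dZ\le Cy_*^{-1-j}.
\]
This proves the second claim.

For the last claim, note that $\partial_a$ commutes with convolution and that
\begin{equation}\label{Lambda}
\Lambda(G*F)=G*\Lambda F+(\Lambda G+3G)*F .
\end{equation}
The kernel $\Lambda G+3G$ is admissible and supported in $\operatorname{supp}G$. Hence $G*F\in\mathcal A^{-2}$, and remainders need only be estimated pointwise. Substituting $Z=-t(z,1)$ gives
\[
G*F(x,y)=\int_y^\infty(y'-y)^{m-1}\,\Gamma(x,y',y'-y)\,dy',
\]
where $\Gamma(x,y',t)=\int\tilde G(z,t)F(x+tz,y')\,dz$ and $\tilde G$ is smooth with compact support in $\mathbb R^2\times[0,\infty)$.

Expand $\Gamma$ in $t$ to order $q$. The coefficient of $t^j$ is a combination of tangential derivatives of $F$. It contributes an $(m+j)$-fold primitive in $y$ of an element of $\mathcal E^s$, which lies in $\mathcal E^{s+m}$. The remainder is $t^q$ times a function whose $x$- and $t$-derivatives are all $O(y'^{-2})$. Its contribution has $q-2$ bounded $y$-derivatives, and the same is true after any number of $x$-derivatives. It thus has a Taylor expansion to order $q-2$ at $y=0$. Since $q$ is arbitrary, $G*F\in\mathcal E^{s+m}$.
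\end{proof}

\subsection{Solutions of the homogeneous equation}
For trace-free $w$, formula \eqref{P} gives
\begin{equation}\label{reduction}
\mathscr P(y^2w)=y^4\,\partial_i\partial_jw_{ij}.
\end{equation}
The solution $w=S_0f$ is not yet suitable. It may grow like $|\log y|$ when $f\in\mathcal Y$, and it need not vanish at $y=0$ when $f$ is smooth. One correction removes both defects.

Given a trace-free $w$, define
\begin{gather*}
\xi_a=\tfrac13y^3w_{a3},\qquad\xi_3=\tfrac14y^3w_{33},\qquad A_{ab}=w_{ab}+\tfrac12w_{33}\delta_{ab},\\
T_{ab}=\partial_3(yA_{ab}),\qquad T_{a3}=-\tfrac12\partial_b(yA_{ab}),\qquad T_{33}=0,
\end{gather*}
and set
\[
(\mathcal Zw)_{ij}=y^{-2}\big(\partial_i\xi_j+\partial_j\xi_i-2y^{-1}\xi_3\delta_{ij}\big)+T_{ij}.
\]
The first term is the Lie derivative of $\breve g$ along $\xi_i\partial_i$. It therefore does not contribute to $\mathscr P(y^2\mathcal Zw)$, which is the linearized scalar curvature at $\breve g$ in the direction $\mathcal Zw$. The tensor $T$ is trace-free and satisfies $\partial_i\partial_jT_{ij}=0$. Using \eqref{reduction}, and collecting the undifferentiated terms, we find
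\begin{equation}\label{Z}
\mathscr P(y^2\mathcal Zw)=0,\qquad\mathcal Zw=w+y\,c_j\partial_jw,
\end{equation}
with constant matrices $c_j$.

To avoid losing a derivative, we mollify before applying $\mathcal Z$. Let $\varphi$ be smooth with integral one and compact support in
\begin{equation}\label{simplex}
\{|Z_1|+|Z_2|<Z_3<1\}.
\end{equation}
Put $\mathcal Nw=\mathcal Z\int\varphi(Z)w(X-yZ)\,dZ$. Applying $y\partial_j$ to this integral replaces $\varphi$ by $\partial_j\varphi-\delta_{j3}\Div(Z\varphi)$, which has integral zero. Hence
\begin{equation}\label{N}
\mathcal Nw(X)=\int\Phi(Z)\,w(X-yZ)\,dZ,\qquad\int\Phi=\mathrm{Id},
\end{equation}
for a smooth matrix function $\Phi$ supported in $\operatorname{supp}\varphi$.

For $Y\in\Omega\cap\{y=0\}$, let $\mathbf n\in\mathbb R^2$ be the inward unit normal if $Y\in\partial\Omega$, and let $\mathbf n=0$ otherwise. Take $\varphi$ supported close to $(\mathbf n/4,1/2)$, a point of \eqref{simplex}. If $w$ is supported in $\Omega$ and sufficiently near $Y$, then $\mathcal Nw$ is supported in $\Omega$. By compactness we obtain finitely many operators $\mathcal N_i$ and cutoffs $\tilde\zeta_i$, with $\sum\tilde\zeta_i=1$ near $\Omega\cap\{y=0\}$, such that $w\mapsto\mathcal N_i(\tilde\zeta_iw)$ preserves support in $\Omega$.

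\subsection{Proof of Proposition \ref{prop:inverse}}
Given $f=(f',f'')$, let $w=S_0f'$ and $v=S_0f''$, using the two choices of $P$. Define $Sf=(u,v)$, where
\begin{equation}\label{u}
u=\Big(1-\sum_i\tilde\zeta_i\Big)w+\sum_i(1-\mathcal N_i)(\tilde\zeta_iw).
\end{equation}
Then $Sf$ vanishes outside $\Omega$, and $\mathcal LSf=f$ by \eqref{reduction} and \eqref{Z}.

(a) Let $f\in\mathcal Y$. By Lemma \ref{lem:S0}, we have $v\in y^{-1}C^{k-1,\alpha}$ and $y\partial w\in C^{k-1,\alpha}$. In particular $|w|\le C(1+|\log y|)$, so $W=\tilde\zeta_iw$ also satisfies $y\partial W\in C^{k-1,\alpha}$. The first term of \eqref{u} is supported away from $y=0$ and lies in $C^{k,\alpha}$.

The operator $\mathcal N_i$ commutes with the maps $(x,y)\mapsto(x_*+y_*x,y_*y)$. It fixes constants, and it uses only values within a bounded hyperbolic distance. After pulling back by such a map, $W-W(x_*,y_*)$ has bounded H\"older norm of order $k+\alpha$ on each fixed hyperbolic ball about $(0,1)$. Therefore $(1-\mathcal N_i)W\in C^{k,\alpha}$, with the required bound.

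If $f\in\overline{\mathcal Y}{}^l$, then $w\in\bC^{l+2,\alpha}$ and $v\in\bC^{l+1,\alpha}$. By \eqref{N}, $u\in\bC^{l+2,\alpha}$ and $u=0$ at $y=0$.

(b) We apply $\partial^\beta$, with $|\beta|=l$, to each step of the construction. It commutes with the convolutions. It commutes with the cutoffs up to terms with fewer derivatives. In the formula for $u'$ it produces only the factor $t^{\beta_3}\le1$.

Under the integral in \eqref{N}, the chain rule leaves $\partial_a$ unchanged and replaces $\partial_3$ by $(1-Z_3)\partial_3-Z_a\partial_a$. By \eqref{simplex}, the absolute values of these coefficients add up to at most $1$. Hence
\[
\|\partial^\beta\mathcal N_iW\|_{\bC^{2,\alpha}}\le C\max_{|\beta'|=l}\|\partial^{\beta'}W\|_{\bC^{2,\alpha}}
\]
with $C$ independent of $l$. The top-order terms are thus controlled by the bounds for $l=0$.

(c) The fields $\partial_a$ and $\Lambda$ commute with $\mathcal N_i$. By \eqref{Lambda}, their commutators with the other factors of $S$ replace a cutoff or a kernel by one of the same type and no larger support. The estimates in (a) apply unchanged to the resulting operators, and we may iterate.

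(d) Lemma \ref{lem:S0} gives $w\in\mathcal E^{s+2}$ and $v\in\mathcal E^{s+1}$. In \eqref{N} write $Z=(z,Z_3)$, and expand $W(x-yz,(1-Z_3)y)$ in its first argument about $x$. This shows that $\mathcal N_i$ preserves $\mathcal E^{s+2}$. Hence $u\in\mathcal E^{s+2}$.\qed

\begin{thebibliography}{99}

\bibitem{AHEM} P.~T. Allen, J.~Isenberg, J.~M. Lee, and I.~Stavrov Allen, \emph{The shear-free condition and constant-mean-curvature hyperboloidal initial data}, arXiv:1506.06090.

\bibitem{WAH} P.~T. Allen, J.~Isenberg, J.~M. Lee, and I.~Stavrov Allen, \emph{Weakly asymptotically hyperbolic manifolds}, arXiv:1506.03399.

\bibitem{AILS} P.~T. Allen, J.~Isenberg, J.~M. Lee, and I.~Stavrov Allen, \emph{Asymptotic gluing of shear-free hyperboloidal initial data sets}, arXiv:1912.02839.

\bibitem{AC-PRL} L.~Andersson and P.~T. Chru\'sciel, \emph{Hyperboloidal Cauchy data for vacuum Einstein equations and obstructions to smoothness of null infinity}, Phys. Rev. Lett. \textbf{70} (1993), 2829--2832; arXiv:gr-qc/9304019.

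\bibitem{AC} L.~Andersson and P.~T. Chru\'sciel, \emph{On ``hyperboloidal'' Cauchy data for vacuum Einstein equations and obstructions to smoothness of Scri}, Comm. Math. Phys. \textbf{161} (1994), 533--568.

\bibitem{CCN} P.~T. Chru\'sciel, A.~Cogo, and A.~N\"utzi, \emph{A Bogovski\v{\i}-type operator for Corvino--Schoen hyperbolic gluing}, arXiv:2409.07502.

\bibitem{CD} P.~T. Chru\'sciel and E.~Delay, \emph{Exotic hyperbolic gluings}, J. Differential Geom. \textbf{108} (2018), 243--293.

\bibitem{Friedrich} H.~Friedrich, \emph{Cauchy problems for the conformal vacuum field equations in general relativity}, Comm. Math. Phys. \textbf{91} (1983), 445--472.

\bibitem{GL} C.~R. Graham and J.~M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{ILS} J.~Isenberg, J.~M. Lee, and I.~Stavrov Allen, \emph{Asymptotic gluing of asymptotically hyperbolic solutions to the Einstein constraint equations}, arXiv:0910.1875.

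\bibitem{IMOT} P.~Isett, Y.~Mao, S.-J. Oh, and Z.~Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

\bibitem{MOT} Y.~Mao, S.-J. Oh, and Z.~Tao, \emph{Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties}, arXiv:2308.13031.

\bibitem{MT} Y.~Mao and Z.~Tao, \emph{Localized initial data for Einstein equations}, arXiv:2210.09437.

\bibitem{Martinian} A.~Martinian, \emph{Initial data gluing for asymptotically hyperbolic spacetimes}, arXiv:2610.33372.

\bibitem{OT} S.-J. Oh and D.~Tataru, \emph{The hyperbolic Yang--Mills equation for connections in an arbitrary topological class}, Comm. Math. Phys. \textbf{365} (2019), 685--739.

\bibitem{Penrose} R.~Penrose, \emph{Zero rest-mass fields including gravitation: asymptotic behaviour}, Proc. Roy. Soc. London Ser. A \textbf{284} (1965), 159--203.

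\bibitem{Resh} Yu.~G. Reshetnyak, \emph{Estimates for certain differential operators with finite-dimensional kernel}, Siberian Math. J. \textbf{11} (1970), 315--326.

\bibitem{Vekua} I.~N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
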